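\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\Cbb{\mathbb C}
\def\Rbb{\mathbb R}
\def\Qbb{\mathbb Q}
\def\Zbb{\mathbb Z}
\def\m{\mathrm m}
\def\div{\operatorname{div}}
\def\ord{\operatorname{ord}}
\def\tame{\operatorname{tame}}
\def\Im{\operatorname{Im}}
\def\bx{\mathbf x}
\def\bv{\mathbf v}
\def\Wb{\overline W}

\begin{document}

\title{Mixed Mahler measure identities in three variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mahler measure, exact polynomials, regulators, Siegel units, $L$-values.}
\subjclass[2020]{Primary: 11R06; Secondary: 19F27, 11F67, 11G55}

\begin{abstract}
We prove two conjectures of Brunault, each of which expresses the Mahler measure of an exact polynomial in three variables as a combination of $L'(E,-1)$ and $L'(\chi_{-3},-1)$. The elliptic curves $E$ have conductors $45$ and $72$. The proofs do not assume Beilinson's conjecture, and they determine all the coefficients. They rest on a relation between the weight $3$ regulators of Siegel units attached to four torsion points, from which we deduce regulator formulas for twists of modular curves by $\chi_{-3}$.
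\end{abstract}

\maketitle

\section*{Introduction}

The logarithmic Mahler measure of a nonzero Laurent polynomial $P$ in $n$ variables is
\[
\m(P)=\int_{[0,1]^n}\log|P(e^{2\pi i\theta_1},\dots,e^{2\pi i\theta_n})|\,d\theta_1\cdots d\theta_n .
\]
Deninger \cite{Den97} interpreted this number as a period of Beilinson's regulator. This explains the $L$-values in the two-variable identities found numerically by Boyd \cite{Boy98}. The best known of these was proved by Rogers and Zudilin \cite{RZ14}.

In three variables the regulator is a $2$-form on the surface $P=0$. When this form is exact, an idea of Maillot moves the integral to the curve
\[
W_P:\quad P(x,y,z)=P(1/x,1/y,1/z)=0 .
\]
Suppose that $W_P$ has genus $1$ and Jacobian $E$. Lal\'in \cite{Lal15} gave conditions under which $\m(P)$ is a rational multiple of $L'(E,-1)$. Trieu \cite{Tri26} weakened these conditions, and her theorem allows additional values of the dilogarithm. Both results assume Beilinson's conjecture for $K_4^{(3)}(E)$, and neither determines the coefficient of $L'(E,-1)$. For one polynomial, Brunault \cite{Bru23} obtained an unconditional result:
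\[
\m\big((1+x)(1+y)+z\big)=-2L'(E_{15},-1).
\]
Here and below $E_N$ is an elliptic curve of conductor $N$. For the conductors that we consider, it is unique up to isogeny.

Trieu's theorem was designed for the \emph{mixed identities} conjectured by Brunault, in which an elliptic $L$-value and a Dirichlet $L$-value occur together. Three of them are recorded in \cite{Tri26}. We prove the two that involve $\chi_{-3}$.

\begin{thm}\label{main}
We have
\begin{align}
\m\big(1+(x^2-x+1)y+(x^2+x+1)z\big)&=-\tfrac16L'(E_{45},-1)+L'(\chi_{-3},-1),\label{id45}\\
\m\big((x^2+x+1)(1+y)+(x-1)^2z\big)&=-\tfrac1{12}L'(E_{72},-1)+\tfrac32L'(\chi_{-3},-1).\label{id72}
\end{align}
\end{thm}

As far as we know, these are the first mixed identities to be proved. Identity \eqref{id45} was obtained in \cite{Tri26} under Beilinson's conjecture, with both coefficients undetermined. Identity \eqref{id72} is given there as an example to which the conditional theorem does not apply, because the path of integration meets a singular point of $W_P$. We do not remove Beilinson's conjecture from Trieu's general theorem, and we do not prove the third mixed identity, which has conductor $48$.

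The curves $E_{45}$ and $E_{72}$ are the twists by $\chi_{-3}$ of the modular curves $X_1(15)$ and $X_1(2,12)$, and the twist is the main difficulty. Brunault's proof uses the classes in $K_4$ that he attached to triples of torsion points \cite{Bru20}, whose regulators were computed by Brunault and Zudilin \cite{BZ23}. On $X_1(15)$ these classes give the untwisted $L$-value. To see the twist one needs a full level $3$ structure, and then the units involved are no longer functions on $X_1(15)$.

We proceed in two steps. First we prove a relation attached to \emph{four} torsion points (Theorem \ref{four}). It equates a sum of twelve regulator integrals with a sum of Rankin--Selberg integrals. Its shape is suggested by Goncharov's dihedral coproduct and Hodge correlators \cite{Gon01,Gon19}. When two adjacent points coincide, it is an analogue for the Petersson pairing of the comparison of regulators in \cite{BZ23}. Then we add five averages of this relation, chosen so that all the units which require the full level $3$ structure cancel. The resulting formula (Theorem \ref{twist}) holds for every cusp form of weight $2$ and every auxiliary level prime to $3$.

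There are five sections. Section \ref{s1} introduces the regulator integral and relates it to the periods that occur in Mahler measures. Section \ref{s2} collects what we need on Kronecker--Eisenstein series. The four-point relation is proved in Section \ref{s3}, and the twisted formula in Section \ref{s4}. In Section \ref{s5} we treat the two polynomials and prove Theorem \ref{main}.

\section{The regulator integral}\label{s1}

\subsection{A trilinear form}
Let $C$ be a compact Riemann surface with a holomorphic $1$-form $\omega$. A \emph{logarithmic function} on $C$ is a function which is harmonic outside a finite set, and which near each point $p$ has the form $c_p\log|z_p|+(\text{smooth})$, where $z_p$ is a local parameter. Its divisor $\sum c_p[p]$ determines it up to a constant. For three such functions we put
\[
k(v;u,w)=\int_C uw\,\partial v\wedge\bar\omega .
\]
Integrals of this kind compute the regulator on $K_4$ of a curve \cite{Gon96}. The form $k$ is symmetric in $u,w$, and Stokes' theorem gives
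\begin{equation}\label{cyc}
k(v;u,w)+k(u;w,v)+k(w;v,u)=0 .
\end{equation}
As an argument of $k$, a rational function $f$ stands for $\log|f|$.

If $C$ has genus $1$, we also allow a divisor of degree $0$ as an argument. It stands for the logarithmic function with this divisor whose mean is zero for the flat measure. Translations preserve $k$, and the maps $z\mapsto c-z$ change its sign. A function on which some automorphism acts by $-1$ has mean zero.

\subsection{Periods}
Put $\eta(f,g)=\log|f|\,d\arg g-\log|g|\,d\arg f$. The Bloch--Wigner dilogarithm satisfies $dD(f)=\eta(f,1-f)$. We write
\[
d_3=D(e^{i\pi/3})=\tfrac32D(e^{2i\pi/3})=\pi L'(\chi_{-3},-1).
\]

\begin{lm}\label{period}
Let $C=\Cbb/\Lambda$ with $\bar\Lambda=\Lambda$ and $\Im\Lambda=H\Zbb$, $H>0$. Let $\omega=dz$, and let $\gamma$ be the image of $\Rbb$ in $C$. Let $x,y_j,a_j$ be rational functions such that $|x|=|y_j|=1$ and $a_j$ is real on $\gamma$. Suppose that $D_0$ and $D_j$ are real linear combinations of functions $D(f)$, with
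\[
dD_0=\sum_j\eta(y_j,a_j),\qquad dD_j=\eta(a_j,x).
\]
Put $r_p=D_0(p)\ord_px-\sum_jD_j(p)\ord_py_j$. Then
\[
\int_\gamma\Big(D_0\,d\arg x-\sum_jD_j\,d\arg y_j\Big)
=\pm\frac4H\Big|\sum_jk(a_j;x,y_j)\Big|-2\pi\sum_pr_p\Big\{\frac{\Im p}{H}\Big\},
\]
where $\{\cdot\}$ is the fractional part.
\end{lm}

\begin{proof}
Write $X,Y_j,A_j$ for $\log|x|,\log|y_j|,\log|a_j|$. On $\gamma$ the integrand agrees with
\[
\rho=D_0\,d\arg x-\sum_jD_j\,d\arg y_j+\sum_jXY_j\,dA_j .
\]
This form is closed, because $d\arg f\wedge d\arg g=d\log|f|\wedge d\log|g|$. Its integral around $p$ is $2\pi r_p$, so $\sum r_p=0$. Also $r_p=0$ on $\gamma$. For almost all $s\in(0,H)$ we have
\[
\int_{\gamma+is}\rho=\int_\gamma\rho-2\pi\sum_{0<\Im p<s}r_p .
\]
Averaging over $s$ gives
\[
\int_\gamma\rho=\frac1H\int_C\rho\wedge d\Im z-2\pi\sum_pr_p\Big\{\frac{\Im p}H\Big\}.
\]
The $(1,0)$-part of $d\arg f$ is $-i\,\partial\log|f|$. Integration by parts therefore gives
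\[
\int_C\rho\wedge d\bar z=\sum_j\int_C\big(3XY_j\,\partial A_j-A_j\,\partial(XY_j)\big)\wedge d\bar z=4\sum_jk(a_j;x,y_j).
\]
The map $z\mapsto\bar z$ reverses the orientation and fixes $XY_j$ and $A_j$. Hence the last expression is purely imaginary, and the lemma follows.
\end{proof}

\subsection{Linear forms}
We use the formula of Cassaigne and Maillot \cite[Proposition 7.3.1]{Mai00}. If $a,b,c>0$ are the sides of a triangle with opposite angles $\alpha,\beta,\gamma$, then
\begin{equation}\label{CM}
\pi\,\m(a+by+cz)=D\big(\tfrac bc\,e^{i\alpha}\big)+\alpha\log a+\beta\log b+\gamma\log c .
\end{equation}
Otherwise $\m(a+by+cz)=\log\max(a,b,c)$. In all cases $\m(a+by+cz)\ge\log\max(a,b,c)$.

\section{Kronecker--Eisenstein series}\label{s2}

\subsection{Notation}
Let $\tau$ lie in the upper half-plane $\mathfrak H$, and write $y=\Im\tau$ in this section and the next. We identify $a=(a',a'')\in(\Rbb/\Zbb)^2$ with the point $a'\tau+a''$ of $E_\tau=\Cbb/(\Zbb\tau+\Zbb)$. For $\lambda=(m,n)\in\Zbb^2$ put
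\[
e_\lambda(a)=e^{2\pi i(ma''-na')},\qquad z=\frac{m\tau+n}{\sqrt y},\qquad
p=\frac1{z\bar z},\quad q=\frac1{z\bar z^2},\quad q'=\frac1{z^2\bar z},\quad q''=\frac1{z^3}.
\]
The last four functions are defined to be $0$ at $\lambda=0$. Let $G_a,Q_a,Q'_a,Q''_a$ be the Fourier series in $e_\lambda(a)$ with coefficients $p,q,q',q''$. The first is even in $a$. The others are odd and converge absolutely.

We use the unitary normalization of weights, in which $z$ has weight $-1$ and $\bar z$ has weight $1$. The raising operator $\nabla=2iy\,\partial_\tau+\frac12(\text{weight})$ is a derivation, with $\nabla z=-\bar z$ and $\nabla\bar z=0$. Thus
\[
\nabla p=z^{-2},\qquad\nabla q=q',\qquad\nabla q'=2q'' .
\]

By Kronecker's second limit formula, $G_a=-2\pi\log|g_a|$ for $a\ne0$, where $g_a$ is the Siegel function \cite{KL81}. We set $G_0=0$. As a function of $a$, $-G_a/2\pi$ is the Green function of $E_\tau$ with mean zero. The Fourier series show that
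\begin{equation}\label{dist}
\sum_{2b=a}G_b=G_a\quad(a\neq0),\qquad\sum_{2b=a}Q_b=\tfrac12Q_a,\qquad\sum_{2b=a}Q'_b=\tfrac12Q'_a .
\end{equation}
More generally, the sum of $G$ over a nonzero fibre of an isogeny is the function $G$ of the target.

A cusp $\gamma\infty$ gives a homomorphism $\phi:(\Qbb/\Zbb)^2\to\Qbb/\Zbb$, namely the first coordinate of $a\gamma$. If the cusp has width $n$, then
\begin{equation}\label{order}
\ord g_a=\tfrac n2B(\phi(a)),\qquad B(t)=\{t\}^2-\{t\}+\tfrac16 .
\end{equation}
We have $B(t)+B(t+\frac13)+B(t-\frac13)=\frac13B(3t)$.

Now fix a congruence subgroup $\Gamma$ and a cusp form $F$ of weight $2$ on $\Gamma$. If $\Theta$ has weight $2$ on a subgroup $\Gamma'\subset\Gamma$ of finite index and has polynomial growth at the cusps, put
\[
\langle\Theta\rangle=\frac1{[\pm\Gamma:\pm\Gamma']}\int_{\Gamma'\backslash\mathfrak H}\Theta\,y\bar F\,\frac{dx\,dy}{y^2}.
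\]
We call $\Theta$ \emph{exact} if $\Theta=\nabla\Phi$, where $\Phi$ has weight $0$ on such a subgroup and has polynomial growth. In that case $\langle\Theta\rangle=0$ by Stokes' theorem. For torsion points $a,b,c$ we define
\[
K(b;a,c)=\langle G_aG_c\nabla G_b\rangle,\qquad\Psi(a,b)=\langle Q_aQ''_b\rangle .
\]
We extend these multilinearly to formal sums of symbols $[a]$. The form $K$ is even in each point and satisfies \eqref{cyc}, while $\Psi$ is odd in each point.

If $u$ is a $\Gamma$-invariant formal sum, we also write $u$ for the logarithmic function $-G_u/2\pi$ on the modular curve $X_\Gamma$. On such sums, and for $\omega=\frac{2\pi i}NF\,d\tau$, the forms $K$ and $k$ are proportional, and
\begin{equation}\label{Kk}
|K|=4\pi^2N\,|k| .
\end{equation}

\subsection{The Rankin--Selberg integral}
The following computation is a case of Beilinson's method \cite{Bei86}. We include it because we need the constant. As usual, $\Gamma^0(N)$ consists of the matrices whose upper right entry is divisible by $N$.

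\begin{lm}\label{RS}
Let $f$ be a newform of weight $2$ on $\Gamma_0(MN)$. Take $F(\tau)=f(\tau/N)$ and $\Gamma=\Gamma^0(N)\cap\Gamma_0(M)$. Let $\chi_1$ be an odd and $\chi_2$ an even real Dirichlet character, with moduli dividing $N$. Let $\chi$ be the character modulo $MN$ induced by $\chi_1\chi_2$. Put
\[
g(n)=\frac1N\sum_{l\bmod N}\chi_2(l)e^{-2\pi iln/N},\qquad
\Phi_1=\sum_{m,n}\chi_1(m)g(n)\,q,\qquad\Phi_2=\sum_{M\mid m}\ \sum_n\chi(n)\,q'' .
\]
If $\Phi_1$ transforms under $\Gamma$ with character $\chi$, then
\[
\langle\Phi_1\Phi_2\rangle=\frac{iN}2\,L(f\otimes\chi_1,3)\,L(f\otimes\chi_2,1).
\]
\end{lm}

\begin{proof}
For $\xi,Y>0$ we have
\[
\int_\Rbb\frac{e^{-2\pi i\xi t}\,dt}{(t+iY)(t-iY)^2}=\frac{\pi i}{2Y^2}\,e^{-2\pi\xi Y}.
\]
By Poisson summation, the part of $\Phi_1$ with positive frequencies is therefore
\[
\frac{\pi i}{N\sqrt y}\sum_{l,m\ge1}\frac{\chi_1(m)\chi_2(l)}{m^2}\,e^{2\pi ilm\tau/N}.
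\]
Insert $|z|^{-2s}$ in $\Phi_2$, with $\operatorname{Re}s$ large. The result is $2L(\chi,3+2s)$ times the Poincar\'e series of $y^{3/2+s}$ at the cusp $\infty$, which has width $N$. If $a_n$ are the coefficients of $f$, unfolding gives
\[
2\pi i\,L(\chi,3+2s)\,\Gamma(1+s)\Big(\frac N{4\pi}\Big)^{1+s}\sum_{l,m\ge1}\frac{a_{lm}\chi_1(m)\chi_2(l)}{m^{3+s}\,l^{1+s}} .
\]
By the Hecke relations the double sum is $L(f\otimes\chi_1,3+s)L(f\otimes\chi_2,1+s)/L(\chi,3+2s)$. We conclude by analytic continuation to $s=0$.
\end{proof}

\subsection{A vanishing criterion}
Let $u,v$ be divisors of degree $0$ on $(\Qbb/\Zbb)^2$. We view them as logarithmic functions of mean zero on every $E_\tau$, and put
\[
\tame(v,u)=\sum_r\big(\ord_r(u)\,v-\ord_r(v)\,u\big)(r)\,[r],\qquad
Q'(u,v)=\sum_{a,b}\ord_a(u)\ord_b(v)\,Q'_{a-b}.
\]
The coefficients of $\tame(v,u)$ are functions of $\tau$. The proof of the next lemma uses partial fractions in a way that is familiar for modular graph forms \cite{DG18}.

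\begin{lm}\label{crit}
Put $\Delta(v;u,w)=Q'\big(w,\nabla\tame(v,u)\big)+Q'\big(u,\nabla\tame(v,w)\big)$. If $\sum_j\Delta(v_j;u_j,w_j)=0$ for all $\tau$ in a nonempty open set, then $\sum_jk(v_j;u_j,w_j)=0$ on every $E_\tau$.
\end{lm}

\begin{proof}
Up to a factor depending only on $\tau$, $k$ is the trilinear extension of the absolutely convergent series
\[
S(a_1;a_2,a_3)=\sum e_{\lambda_1}(a_1)e_{\lambda_2}(a_2)e_{\lambda_3}(a_3)\,\frac{p_2p_3}{z_1}.
\]
The sum is over nonzero $\lambda_i$ with $\lambda_1+\lambda_2+\lambda_3=0$, and a subscript $i$ means evaluation at $\lambda_i$. We have
\[
\nabla(p_2p_3/z_1)=q'_3\,\nabla(p_1-p_2)+q'_2\,\nabla(p_1-p_3).
\]
Hence, up to terms that depend on only two of the three points,
\[
\nabla S=\nabla G_{a_1-a_2}\,(Q'_{a_3-a_2}-Q'_{a_3-a_1})+\nabla G_{a_1-a_3}\,(Q'_{a_2-a_3}-Q'_{a_2-a_1}).
\]
This holds at every point, since $\nabla G$ is bounded and both sides are continuous. On divisors of degree $0$ we obtain $\nabla S=-2\pi\Delta$. By real analyticity, $S_0=\sum_jS(v_j;u_j,w_j)$ is then killed by $\nabla$ on all of $\mathfrak H$. So $\sqrt y\,\bar S_0$ is a holomorphic modular form of weight $-1$, and it vanishes.
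\end{proof}

\section{Relations between regulators of Siegel units}\label{s3}

\subsection{Three points}
Let $\lambda_1,\lambda_2,\lambda_3$ be nonzero with sum $0$, and put
\[
\rho(\lambda_1,\lambda_3)=p_1p_3\nabla(p_1+p_3)-\tfrac12p_2\nabla\big((p_1-p_3)^2\big).
\]
Since $p_2\nabla(p_1-p_3)=(z_1-z_3)/(z_1^2z_3^2\bar z_2)$, expansion gives $\rho=q'_1q'_3-(\bar z_3q''_1q_3+\bar z_1q_1q''_3)/\bar z_2$. Equivalently,
\begin{equation}\label{rho}
\rho(\lambda_1,\lambda_3)=-q_1q''_3+\nabla\Big(q_1q'_3+\frac{\bar z_3}{2\bar z_2}\,(q_1q'_3-q'_1q_3)\Big).
\end{equation}
The expression inside $\nabla$ is absolutely summable over $\lambda_1,\lambda_3$.

In this section we may ignore the terms in which all the $\lambda_i$ are fixed multiples of a single $\lambda$. By homogeneity, such terms are constant multiples of $z^{-4}\bar z^{-2}=\frac13\nabla(p^3)$, so their sum is exact.

\begin{lm}\label{three}
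The form $\Psi$ is symmetric. If $a+b+c=0$, then $\Psi(a,b)+\Psi(b,c)+\Psi(c,a)=0$.
\end{lm}

\begin{proof}
The symmetry follows from $\nabla(Q'_aQ_b-Q_aQ'_b)=2(Q''_aQ_b-Q_aQ''_b)$. The sum of $\rho(\lambda_1,\lambda_3)$ over the cyclic permutations of $\lambda_1,\lambda_2,\lambda_3$ is $2\nabla(p_1p_2p_3)$. Apply \eqref{rho} to each term and form the Fourier series at three points with successive differences $a,b,c$. This shows that $Q_aQ''_b+Q_bQ''_c+Q_cQ''_a$ is exact.
\end{proof}

\subsection{Four points}

\begin{thm}\label{four}
Let $a_0,a_1,a_2,a_3$ be torsion points, at least three of which are distinct. Put $a=a_1-a_0$, $b=a_2-a_1$, $c=a_3-a_2$ and $d=a_0-a_3$. Then
\begin{multline}\label{fourid}
K([a+b];[a]-[b],[c]-[d])+K([b+c];[b]-[c],[d]-[a])-K([b]+[d];[a],[c])\\
-K([a]+[c];[b],[d])+\Psi([a]-[b],[c]-[d])+\Psi([b]-[c],[d]-[a])=0 .
\end{multline}
\end{thm}

The twelve terms in $K$ correspond to spanning trees on the vertices $0,1,2,3$. The paths $1023$, $1203$, $0132$, $0312$ occur with sign $+$. The paths $0123$, $1230$, $2301$, $3012$ and the four stars occur with sign $-$. The first argument of $K$ is the middle edge of a path, or the edge $02$ or $13$ of a star.

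\begin{proof}
Let $\Theta$ be the signed sum of the twelve products $GG\nabla G$, regarded as a function of $\tau$ and of arbitrary points $a_i\in(\Rbb/\Zbb)^2$. Its Fourier coefficients are supported on $\lambda_0+\dots+\lambda_3=0$. Put $\mu=z_0+z_1$ and $\nu=z_1+z_2$, and let $p_\mu,p_\nu$ be the values of $p$ at $\lambda_0+\lambda_1$ and $\lambda_1+\lambda_2$. The coefficients are
\[
\theta=(p_0-p_1)(p_2-p_3)\nabla p_\mu+(p_1-p_2)(p_3-p_0)\nabla p_\nu-p_1p_3\nabla(p_0+p_2)-p_0p_2\nabla(p_1+p_3).
\]
Let $\Phi$ be the distribution with Fourier coefficients $\varphi=p_0p_1p_2p_3\,U$, where
\[
U=-\frac14\Big((z_1-z_0)(z_3-z_2)\frac{\bar\mu}\mu+(z_2-z_1)(z_0-z_3)\frac{\bar\nu}\nu+|\mu|^2+|\nu|^2+2|z_0+z_2|^2\Big).
\]
Here $\bar\mu/\mu$ is read as $0$ when $\mu=0$, and similarly for $\nu$. Both $\theta$ and $\varphi$ are invariant under cyclic permutation of the indices.

\smallskip
\emph{Step 1: if $z_0z_1z_2z_3\mu\nu\ne0$, then $\theta=\nabla\varphi$.} This is an identity of rational functions, so we treat the $\bar z_i$ as independent generic constants with sum $0$. Along a generic line $z_i-s\bar z_i$ we have $\nabla=d/ds$. Both $\theta$ and $\varphi$ vanish at $s=\infty$, so it is enough to compare polar parts.

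At $z_0=0$ we have $\nabla p_\mu=\nabla p_1$ and $\nabla p_\nu=\nabla p_3$. It follows that $\theta+\nabla(p_0p_1p_3)$ is regular there. At the same point $U=-z_2\bar z_2$, so $\varphi+p_0p_1p_3$ is regular.

At $\mu=0$ we have $\nabla p_0=\nabla p_1$ and $\nabla p_2=\nabla p_3$. It follows that $\theta-\nabla\big((p_0-p_1)(p_2-p_3)p_\mu\big)$ is regular there. The functions $(p_0-p_1)(p_2-p_3)p_\mu$ and $\varphi$ both have the same simple pole as $-p_0p_1p_2p_3\,z_0z_2\bar\mu/\mu$. The remaining poles are handled by cyclic symmetry.

\smallskip
\emph{Step 2: the other coefficients.} We need only consider the case in which exactly one of $z_0,\dots,z_3,\mu,\nu$ vanishes. If $\lambda_0=0$, then
\[
\varphi=0,\qquad\theta=\rho(\lambda_1,\lambda_3)-\nabla(p_1p_2p_3).
\]
If $\lambda_0+\lambda_1=0$, then
\[
\varphi=-(p_1-p_2)^2p_\nu+\frac\nu{\bar\nu}\,\bar z_0\bar z_2\,p_0^2p_2^2,\qquad
\theta=-2\rho(\lambda_1,\lambda_2)-\nabla\big((p_1-p_2)^2p_\nu\big).
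\]
By \eqref{rho}, $\theta-\nabla\varphi$ equals $-q_1q''_3$ in the first case and $2q_1q''_2$ in the second, up to $\nabla$ of an absolutely summable expression. The corresponding Fourier series are $Q_bQ''_c$ and $-2Q_aQ''_c$. By cyclic symmetry we get the identity of distributions
\begin{equation}\label{distid}
\Theta+2Q_aQ''_c+2Q_bQ''_d-Q_aQ''_b-Q_bQ''_c-Q_cQ''_d-Q_dQ''_a=\nabla(\Phi+\Phi_0),
\end{equation}
where $\Phi_0$ is an absolutely convergent series.

\smallskip
\emph{Step 3: evaluation at the given points.} For a variable point $\xi$ of $E_\tau$, put $\Gamma_i(\xi)=G_{a_i-\xi}$. Up to a constant, the first term of $U$ contributes to $\Phi$ the integral
\[
\int_{E_\tau}\mathcal B(\Gamma_0\partial\Gamma_1-\Gamma_1\partial\Gamma_0)\cdot(\Gamma_2\partial\Gamma_3-\Gamma_3\partial\Gamma_2).
\]
Here $\partial$ is the derivation in $\xi$ with multiplier $z$, and $\mathcal B$ is the pseudodifferential operator with multiplier $\bar z/z$. The second term is similar. The last three terms are integrals of $\Gamma_0\Gamma_1\Gamma_2\Gamma_3$ with two derivatives distributed among the factors. The function $\Gamma_i$ is smooth away from $a_i$, and $\mathcal B$ does not enlarge singular supports. So $\Phi$ is smooth where the $a_i$ are distinct.

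Suppose that $a_2=a_3$ is the only coincidence. The displayed integral is still continuous there. Indeed, near $a_2$ its first factor is smooth and its second factor varies continuously in $L^1$. As a function of $(a_2,a_3)$, the rest of $\Phi$ is locally the kernel of a classical pseudodifferential operator of order $-2$. Its principal symbol is found by putting $z_0=z_1=0$ in the last four terms of $U$, and equals $-\Gamma_0\Gamma_1\,p_2$. An operator of order $-3$ on a surface has a continuous kernel, so $\Phi+G_bG_cG_d$ is continuous. In $\Theta+\nabla(G_bG_cG_d)$, the coefficients of $G_c$ and $\nabla G_c$ are smooth and vanish at $c=0$. This function is therefore continuous too, and its value at $c=0$ is the value of $\Theta$ computed with $G_0=0$. We add $\nabla(G_bG_cG_d)$ to both sides of \eqref{distid} in this case.

Suppose that $a_1=a_3$ is the only coincidence. Then all of $\Phi$ is the kernel of an operator of order $-2$ in $(a_1,a_3)$. Its principal symbol vanishes, because $U=0$ when $z_0=z_2=0$. So $\Phi$ is continuous. The only term of $\Theta$ that is not smooth is $(G_b-G_c)(G_d-G_a)\nabla G_{b+c}$, and it tends to $0$.

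In every case we can thus restrict the identity to the given torsion points. The primitive is invariant under a congruence subgroup, because $\Phi$ and $\Phi_0$ are $\mathrm{SL}_2(\Zbb)$-equivariant. To check its growth, we may take $\tau$ in the standard fundamental domain and let the points run through their finite orbit. The continuity estimates above involve finitely many seminorms of homogeneous symbols on the fixed torus $(\Rbb/\Zbb)^2$, and these are bounded by powers of $y$. So the left side of \eqref{distid} is exact at the given points. Since $\Psi$ is symmetric, this proves \eqref{fourid}.
\end{proof}

\section{Main result}\label{s4}

\subsection{The twisted forms}
From now on $P=(\frac13,0)$ and $R=(0,\frac13)$ are $3$-torsion points, and $\zeta=e^{2\pi i/3}$. For $m,n\in\Zbb/3\Zbb$ and a torsion point $s$ of order prime to $3$, put
\[
[m,n;s]=\sum_{j\bmod3}\zeta^{nj}\,[mR+jP+s].
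\]
Replacing $(m,n,s)$ by $(-m,-n,-s)$ has no effect in an argument of $K$, and changes the sign in an argument of $\Psi$. We abbreviate
\[
O_s=[0,0;s],\quad X_s=[1,0;s],\quad V_s=[0,1;s],\quad W_s=[1,1;s],\quad\Wb_s=[1,-1;s].
\]
The sums $O_s,X_s,V_s$ are invariant under every element of $\mathrm{SL}_2(\Zbb)$ that fixes $P$ and $s$. The sums $W_s,\Wb_s$ are not, and our aim is to eliminate them.

Let $\iota$ and $\iota'$ be the substitutions $P\mapsto-P$ and $R\mapsto-R$, applied to all arguments at once. Put
\[
K^\natural=\tfrac14(1-\iota)(1-\iota')K,\qquad\Psi^\natural=\tfrac14(1-\iota)(1-\iota')\Psi .
\]
The relations of Section \ref{s3} hold for all torsion points, so they hold for $K^\natural$ and $\Psi^\natural$. The form $K^\natural$ changes sign under $\iota$, which sends $V_s$ to $V_{-s}$ and exchanges $W_s$ with $\Wb_s$. It also changes sign under $\iota'$, which sends $X_s$ to $X_{-s}$ and fixes $V_s$. Both substitutions fix $O_s$. The value $\Psi^\natural(X_s,V_t)$ is even in $s$ and in $t$. We define
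\begin{align*}
\mathcal A(r,s,t)={}&K^\natural(X_s-X_t+O_{r-t}-O_{s-r};X_r,V_{s-t})+K^\natural(V_{r-t};X_t-X_r,V_{s-r})\\
&-K^\natural(X_s;O_{s-r},V_{s-t})-K^\natural(V_{s-t};O_{s-r},X_t)-K^\natural(O_{r-t};X_t,V_{s-t})\\
&-3\Psi^\natural(2X_r+X_t,V_{s-t}).
\end{align*}

\begin{thm}\label{twist}
Let $u\ne w$ be torsion points of order prime to $3$. Put $e=w-u$, $w'=u-e$ and $c=-2u$. Then
\[
\mathcal A(u,w',c)+\mathcal A(u,w',w)+\mathcal A(u,w,c)+K^\natural(V_e;X_w-X_u,V_e)+3\Psi^\natural(X_w-X_c,V_{w-c})=0 .
\]
\end{thm}

\subsection{Proof of Theorem \ref{twist}}
We omit the sign $\natural$ in this proof. Attach to each vertex $i$ a triple $(m_i,\nu_i,s_i)$, with $\sum\nu_i=0$ in $\Zbb/3\Zbb$. Apply \eqref{fourid} to $a_i=m_iR+j_iP+s_i$, multiply by $\zeta^{\sum\nu_ij_i}$, and sum over $(j_i)$ modulo simultaneous translation.

For a spanning tree, the sum factors over the edges. The edge from $i$ to $l$ gives $[m_l-m_i,\,n;\,s_l-s_i]$, where $n$ is the sum of the $\nu$ on the side of $l$. A term in $\Psi$ has two edges, which form a forest with two components. It contributes $0$ unless the $\nu$ have sum $0$ on each component. In that case the same rule applies, with an extra factor $3$. We make three choices of vertex data:
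\begin{align*}
\mathrm{I}:&\quad(0,0,0),\ (1,0,r),\ (1,1,s),\ (1,-1,t),\qquad\text{with }r\ne s;\\
\mathrm{II}:&\quad(0,1,e),\ (0,0,0),\ (1,1,u),\ (2,1,-u);\\
\mathrm{III}:&\quad(0,0,0),\ (1,1,u),\ (1,1,u),\ (1,1,w).
\end{align*}
In each case at least three of the $a_i$ are distinct. Table \ref{tab} lists the arguments of $K$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c||l|l|l|}
\hline
Tree&Sign&\multicolumn{1}{c|}{I}&\multicolumn{1}{c|}{II}&\multicolumn{1}{c|}{III}\\
\hline
1023&$+$&$X_s;\ X_r,V_{s-t}$&$\Wb_{w'};\ O_e,W_c$&$\Wb_u;\ W_u,V_e$\\
1203&$+$&$W_s;\ O_{s-r},\Wb_t$&$W_{w'};\ X_u,\Wb_w$&$\Wb_u;\ V_0,W_w$\\
0132&$+$&$O_{r-t};\ X_r,V_{s-t}$&$W_u;\ V_e,\Wb_c$&$V_{-e};\ X_u,V_{-e}$\\
0312&$+$&$V_{r-t};\ X_t,V_{s-r}$&$W_u;\ W_w,W_u$&$V_e;\ X_w,V_0$\\
\hline
0123&$-$&$O_{s-r};\ X_r,V_{s-t}$&$\Wb_u;\ V_e,W_c$&$V_0;\ X_u,V_e$\\
1230&$-$&$V_{s-t};\ O_{s-r},X_t$&$\Wb_c;\ X_u,W_w$&$V_e;\ V_0,X_w$\\
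2301&$-$&$X_t;\ V_{s-t},X_r$&$W_w;\ \Wb_c,O_e$&$\Wb_w;\ V_{-e},W_u$\\
3012&$-$&$W_r;\ \Wb_t,V_{s-r}$&$V_{-e};\ \Wb_w,W_u$&$\Wb_u;\ W_w,V_0$\\
\hline
star at 0&$-$&$W_s;\ X_r,\Wb_t$&$W_{w'};\ O_e,\Wb_w$&$W_u;\ W_u,W_w$\\
star at 1&$-$&$V_{r-t};\ X_r,V_{s-r}$&$\Wb_u;\ V_e,W_u$&$V_e;\ X_u,V_0$\\
star at 2&$-$&$X_s;\ O_{s-r},V_{s-t}$&$\Wb_{w'};\ X_u,W_c$&$X_u;\ V_0,V_e$\\
star at 3&$-$&$O_{r-t};\ X_t,V_{s-t}$&$X_u;\ W_w,\Wb_c$&$V_{-e};\ X_w,V_{-e}$\\
\hline
\end{tabular}
\smallskip
\caption{The terms in $K$ of the three averaged relations.}
\label{tab}
\end{table}

Put
\begin{align*}
\beta(r,s,t)&=K(W_s;O_{s-r}-X_r,\Wb_t)-K(W_r;V_{s-r},\Wb_t),\\
\beta_0&=K(W_u;W_u,W_w)+K(\Wb_w;V_{-e},W_u)-K(\Wb_u;V_e,W_u).
\end{align*}
A term in $\Psi$ that involves only $O$ and $V$ is fixed by $\iota'$, so it vanishes. In case I, the remaining terms in $\Psi$ come from the pairs of edges $\{01,23\}$ and $\{23,30\}$. We obtain
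\begin{equation}\label{I}
\mathcal A(r,s,t)+\beta(r,s,t)=0 .
\end{equation}
In case III, no term in $\Psi$ remains. Using \eqref{cyc} and $\iota$, we obtain
\begin{equation}\label{III}
K(V_e;X_w-X_u,V_e)-\beta_0=0 .
\end{equation}

In case II, rows $1,5,11$ give $-\beta(u,w',c)$ after applying $\iota$. By \eqref{cyc}, rows $2,8,9$ give $-\beta(u,w',w)+K(\Wb_w;V_{-e},W_u)$, and rows $3,6,7,12$ give $-\beta(u,w,c)$. Rows $4,10$ are the other two terms of $\beta_0$. The only term in $\Psi$ is $-3\Psi(W_w,\Wb_c)$. Average Lemma \ref{three} in the same way, with the vertex data $(0,0,0),(1,1,w),(1,-1,c)$. This gives $\Psi(W_w,\Wb_c)=\Psi(X_c-X_w,V_{w-c})$. Therefore
\begin{equation}\label{II}
\beta_0-\beta(u,w',c)-\beta(u,w',w)-\beta(u,w,c)+3\Psi(X_w-X_c,V_{w-c})=0 .
\end{equation}
The theorem is the sum of \eqref{III}, \eqref{II} and three instances of \eqref{I}.\qed

\subsection{Two special cases}
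We return to the forms $K$ and $\Psi$ themselves. Put
\[
\bx_s=[1,0;s]-[-1,0;s],\quad\bv_s=[P+s]-[-P+s],\quad X_s^+=\tfrac12(X_s+X_{-s}),\quad\psi(s,t)=\Psi(\bx_s,\bv_t).
\]
As arguments of $K$, the sums $\bx_s$ and $\bv_s$ are odd in $s$. The function $\psi$ is even in each variable.

\begin{cor}\label{cor}
Let $2h=0$.

\textup{(a)} If $w$ has order prime to $3$ and $2w\neq0$, then
\begin{equation}\label{a}
2K(\bx_w;X_h-O_{w+h},\bv_w+\bv_{2w})=3\big(3\psi(0,w)+4\psi(h,w)+2\psi(h,2w)+\psi(w,2w)-\psi(w,w)\big).
\end{equation}

\textup{(b)} Let $h\neq0$, let $u$ have order $4$, and put $w=u+h$ and $Y=X_w^+-X_{2u}+O_u-O_h$. Then
\begin{multline}\label{b}
2K(Y;\bx_u,\bv_w)+2K(\bx_w;X_u^+-O_h,\bv_w)-2K(\bv_u;\bx_u,V_h)\\
=3\big(\psi(w,w)-3\psi(2u,w)-4\psi(u,w)-2\psi(u,0)-\psi(w,0)\big).
\end{multline}
\end{cor}

\begin{proof}
The $\iota'$-odd part of $X_s$ is $\frac12\bx_s$, and the $\iota$-odd part of $V_s$ is $\frac{\sqrt{-3}}2\bv_s$. As arguments of $K$, both vanish when $2s=0$. The common factor $\sqrt{-3}/4$ cancels from all the formulas.

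For (a), take $u=h$ in Theorem \ref{twist}, so that $w'=-w$ and $c=0$. Using \eqref{cyc} for the second line, we find
\begin{align*}
\mathcal A(h,\pm w,0)&=K^\natural(X_w;X_h-O_e,V_w)-3\Psi^\natural(2X_h+X_0,V_w),\\
\mathcal A(h,-w,w)&=2K^\natural(X_w;X_h-O_e,V_{2w})-K^\natural(V_e;X_w,V_e)-3\Psi^\natural(2X_h+X_w,V_{2w}).
\end{align*}
Also $K^\natural(V_e;X_h,V_e)=0$. Summing gives \eqref{a}.

For (b), we have $e=h$, $w'=w$ and $c=2u$. The term $K^\natural(V_h;X_w-X_u,V_h)$ vanishes, and
\begin{align*}
\mathcal A(u,w,2u)&=-K^\natural(X_w-X_{2u}+O_u-O_h;X_u,V_w)+K^\natural(V_u;X_u,V_h)\\
&\qquad+K^\natural(X_w;O_h,V_w)-3\Psi^\natural(2X_u+X_{2u},V_w),\\
\mathcal A(u,w,w)&=-3\Psi^\natural(2X_u+X_w,V_0).
\end{align*}
Summing gives \eqref{b}.
\end{proof}

We shall also use the Atkin--Lehner map $w_3$. It sends $(E_\tau,P,s)$ to $(E_\tau/\langle P\rangle,R,s)$, and its square sends $(E_\tau,P,s)$ to $(E_\tau,-P,3s)$. By the distribution relation,
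\begin{equation}\label{w3}
w_3^*\bv_s=\bx_s,\qquad w_3^*V_h=O_h-X_h\quad(h\text{ of order }2)
\end{equation}
as logarithmic functions.

\section{The Mahler measure identities}\label{s5}

Let $m_{45}$ and $m_{72}$ be the left sides of \eqref{id45} and \eqref{id72}. We first prove
\begin{equation}\label{signs}
m_{45}=\pm\frac{675}{16\pi^4}L(E_{45},3)\pm\frac{d_3}\pi,\qquad
m_{72}=\pm\frac{54}{\pi^4}L(E_{72},3)\pm\frac{3d_3}{2\pi}
\end{equation}
for some choice of signs, and then determine the signs. Throughout, $t=x+1/x$, and $x=e^{i\theta}$ on the unit circle.

\subsection{Conductor 45}

\emph{a) The Mahler measure as a period.} Put $a=1+t$ and $b=1-t$. Then $m_{45}$ is the mean of $\m(|a|+|b|y+z)$ over $0\le\theta\le\pi$. The sides $|a|,|b|,1$ form a triangle exactly when $|t|<\frac12$. Let $C$ be the smooth projective model of the curve $u+1/u=4(x+1/x)$. With $\varepsilon=2-\sqrt3$, put
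\[
w=-\frac{(u-\varepsilon)^2}{4\varepsilon u},\qquad
y_1=\frac wb=\frac{\varepsilon-u}{1-\varepsilon u},\qquad
y_2=\frac a{1-w}=\frac{1+\varepsilon u}{u+\varepsilon}.
\]
When $|u|=1$ and $\Im w>0$, the triangle has vertices $0,1,w$. Its angles opposite to $a$ and $b$ are $\arg y_1$ and $\arg y_2$. The functions
\[
D_0=\tfrac12\big(D(w(u))-D(w(1/u))\big),\qquad D_1=D(x)-\tfrac13D(x^3),\qquad D_2(x)=D_1(-x)
\]
satisfy $dD_0=\eta(y_1,a)+\eta(y_2,b)$, $dD_1=\eta(a,x)$ and $dD_2=\eta(b,x)$.

Insert \eqref{CM}, and integrate the terms $\arg y_j\,dD_j$ by parts. The boundary terms cancel the contribution of the range $|t|\ge\frac12$. Using the symmetry $u\mapsto1/u$, we get
\[
\pi^2m_{45}=\frac12\int_\gamma(D_0\,d\arg x-D_1\,d\arg y_1-D_2\,d\arg y_2),\qquad\gamma=\{|x|=|u|=1,\ \Im x>0\}.
\]

The curve $C$ has genus $1$. It is a cover of the $t$-line with group $(\Zbb/2\Zbb)^2$, branched over $\pm\frac12$ and $\pm2$. The elliptic integral maps a half of the $t$-plane onto a rectangle. We rescale the two axes separately, so that $t=\frac12,-\frac12,-2,2$ have coordinates $(0,0),(2,0),(2,2),(0,2)$. The half-turns about the first two corners act as $u\mapsto1/u$, and those about the last two act as $x\mapsto1/x$. Hence the lattice of $C$ is spanned by $(4,0)$ and $(0,8)$, and $\gamma$ is the horizontal axis.

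The symmetries $t\mapsto-t$ and $t\mapsto1/t$ show that $t=0,-1,\infty,1$ are the midpoints of the four sides. Write $A_{i,j}=[(i,j)]-[(i,j+4)]$ and $B_{i,j}=[(i,j)]+[(i,j+4)]$. Up to the signs of $\div x$ and $\div y_1$, which play no role, we have
\begin{gather*}
\div x=A_{1,2}-A_{-1,2},\qquad\div y_1=A_{0,1}+A_{0,3},\\
\div a=B_{2,1}+B_{2,3}-B_{1,2}-B_{-1,2},\qquad\div t=B_{1,0}+B_{-1,0}-B_{1,2}-B_{-1,2}.
\end{gather*}
The involution $(x,u)\mapsto(-x,-1/u)$ is the translation by $(2,4)$. It exchanges $(a,y_1,D_1)$ with $(b,y_2,D_2)$.

The function $D_0$ vanishes on $\div x$. At the points $(0,1),(0,3),(0,5),(0,7)$ we have $x=e^{\pm i\pi/3}$, and the numbers $r_p$ are $\pm d_3\,(1,-1,1,-1)$. The same values occur at the translates of these points by $(2,4)$. So $\sum r_p\{\Im p/H\}=\pm d_3$, and Lemma \ref{period} gives
\begin{equation}\label{m45}
m_{45}=\pm\frac4{\pi^2H}\,|k(a;x,y_1)|\pm\frac{d_3}\pi .
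\end{equation}
Here $\omega$ is any nonzero holomorphic form, and $H$ is the modulus of its period along $(0,8)$.

\medskip
\emph{b) A change of divisors.} We claim that
\begin{equation}\label{change}
k(a;x,y_1)=-2k(x;\div t,y_1).
\end{equation}
To apply Lemma \ref{crit}, deform $C$ to $u+1/u=4t/p^2$, where $p\in\Cbb$ is close to $1$. Take $a=p+t$ and $\varepsilon+1/\varepsilon=4/p$, and define $y_1,y_2$ by the same fractions in $u$. The symmetry $t\mapsto1/t$ becomes $t\mapsto p^2/t$, so all the divisors keep their coordinates. This symmetry also shows that $\log|t|$ has mean $\log|p|$. The functions $\log|x|$ and $\log|y_1|$ have mean zero.

Let $c$ be the mean of $\log|a|$, and let $\ell$ be the value of $\log|x|$ at $(0,1)$. We have $a=2p$ on $\div y_1$, and $y_1=p/2$ at the poles of $y_2$. This gives
\begin{align*}
\tame(a,x)&=\ell\,(A_{2,1}-A_{2,3})-c\div x,\\
\tame(a,y_1)&=(\log|2p|-c)\div y_1+\log|p/2|\div y_2\pm\log|\varepsilon|\,(A_{1,2}+A_{-1,2}),\\
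\tame(x,t)&=\log|p|\div x,\\
\tame(x,y_1)&=\ell\,(B_{0,1}-B_{0,3})\pm\log|\varepsilon|\,(B_{1,2}-B_{-1,2}).
\end{align*}
The pairing $Q'$ is antisymmetric and invariant under translations. Translation by $(2,4)$ shows that $Q'(x,y_2)=Q'(x,y_1)$, and that the terms in $\log|\varepsilon|$ contribute nothing. The terms in $c$ and $\log|p|$ then cancel, and
\[
\Delta(a;x,y_1)+2\Delta(x;t,y_1)=\nabla\ell\cdot\big(Q'(y_1,A_{2,1}-A_{2,3})+2Q'(t,B_{0,1}-B_{0,3})\big).
\]
The first pairing is $8Q'_{(2,2)}$. The second is $-8\sum_{2r=(2,2)}Q'_r$, which is $-4Q'_{(2,2)}$ by \eqref{dist}. So the right side vanishes, and \eqref{change} follows.

Let $E$ be the quotient of $C$ by the translation $(2,4)$. Take $(1,2)$ as its origin. The point $(0,1)$ then has order $8$, and we label its multiples by $j\in\Zbb/8\Zbb$. Put $A_j=[j]-[j+4]$ and $B_j=[j]+[j+4]$. The divisors of $x$, $t$ and $y_1y_2$ are the pull-backs of $A_0$, $B_2-B_0$ and $A_1+A_3$. By translation, $k(x;\div t,y_1)=\frac12k(x;\div t,y_1y_2)$. Since $C\to E$ has degree $2$, we obtain from \eqref{m45} and \eqref{change}
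\begin{equation}\label{m45b}
m_{45}=\pm\frac{8|J|}{\pi^2H}\pm\frac{d_3}\pi,\qquad J=k(A_0;B_0-B_2,A_1+A_3)\quad\text{on }E .
\end{equation}
The number $|J|$ does not depend on the choice of generator of the group of order $8$.

\medskip
\emph{c) The curve $X_1(15)$.} The functions $\xi=-x^2$ and $\upsilon=\xi(u-1/u)/2i$ give the equation
\[
E:\quad\upsilon^2=\xi(4\xi^2-7\xi+4).
\]
This is the curve $15a8$, which is $X_1(15)$ over $\Qbb$; see \cite[Section 2]{Bru23}. Our eight points are defined over $\Qbb(\sqrt{-3})$. Over this field $E$ has only one point of order $2$, so it has only one subgroup of order $8$. The vertical line through the origin is $E(\Rbb)$, so $H$ is the real period.

Let $f$ be the newform of level $15$, let $S=(\frac15,0)$, and let $\Gamma$ be the stabilizer of $P$ and $S$. Then $X_\Gamma=X_1(15)$. We take $F(\tau)=f(\tau/15)$ and $\omega=\frac{2\pi i}{15}F\,d\tau$. We have $H=16L(f,1)$ by \cite[Section 5]{Bru23}. By Birch's formula, $\sqrt5\,L(f\otimes\chi_5,1)$ is a real period of $X_0(15)$, so it lies in $\frac14H\Zbb$. The values $L(f,1)=0.350\ldots$ and $L(f\otimes\chi_5,1)=1.252\ldots$ (see \cite{Cre97}) now give
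\begin{equation}\label{L5}
\sqrt5\,L(f\otimes\chi_5,1)=H/2 .
\end{equation}

For $l\in(\Zbb/5\Zbb)^\times$, let $\alpha_l$ be the cusp with $\phi(P)=\frac13$ and $\phi(S)=\frac l5$. Let $\beta_l$ be the cusp with $\phi(P)=0$, $\phi(R)=\frac13$ and $\phi(S)=\frac l5$. Their widths are $15$ and $5$. We have $w_3\beta_l=\alpha_l$ and $w_3^2\alpha_l=\alpha_{2l}$. So $w_3$ has order $8$ and is a translation. These eight cusps are defined over $\Qbb(\sqrt{-3})$. We may therefore identify
\[
\alpha_1,\ \beta_1,\ \alpha_3,\ \beta_3,\ \alpha_4,\ \beta_4,\ \alpha_2,\ \beta_2
\]
with the points $0,1,\dots,7$. Formula \eqref{order} gives
\begin{gather*}
\div\bx_S=A_3-A_1,\qquad\div(\bv_S+\bv_{2S})=-2A_0,\\
\div(O_S-O_{2S})=\tfrac15(B_2-B_0)+\tfrac35(B_1-B_3).
\end{gather*}
Each of these functions is odd under a diamond operator, so it has mean zero. Translating by $1$, we find
\[
k(\bx_S;O_S-O_{2S},\bv_S+\bv_{2S})=2k\big(A_0+A_2;\ \tfrac15(B_3-B_1)+\tfrac35(B_2-B_0),\ A_1\big).
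\]
The reflection $j\mapsto2-j$ shows that $B_3-B_1$ contributes $0$. Translation by $-2$ gives $k(A_2;B_0-B_2,A_1)=k(A_0;B_0-B_2,A_3)$. Hence
\begin{equation}\label{kJ}
k(\bx_S;O_S-O_{2S},\bv_S+\bv_{2S})=-\tfrac65J .
\end{equation}

\medskip
\emph{d) Evaluation.} Take $w=S$ in \eqref{a}. Sum over the four points $h$ with $2h=0$, and subtract the case $h=0$. By \eqref{dist}, we have $\sum_hX_h=X_0$ and $\sum_hO_{S+h}=O_{2S}$ as functions, and $\sum_h\psi(h,s)=-\frac12\psi(0,s)$. We get
\[
2K(\bx_S;O_S-O_{2S},\bv_S+\bv_{2S})=9\big(\psi(0,S)-\psi(0,2S)+\psi(S,2S)-\psi(S,S)\big).
\]
The form $F$ is invariant under $\Gamma^0(15)$, so $\psi(2s,2s')=\psi(s,s')$ for multiples $s,s'$ of $S$. Hence
\[
K(\bx_S;O_S-O_{2S},\bv_S+\bv_{2S})=-\frac9{16}\,\Psi\Big(\sum_l\chi_5(l)\bx_{lS},\ \sum_l\chi_5(l)\bv_{lS}\Big).
\]
The values of $e_\lambda$ on these two formal sums are
\[
\pm3\sqrt{-15}\,\chi_{-3}(m)\chi_5(n)1_{3\mid n}\qquad\text{and}\qquad\pm\sqrt{-15}\,\chi_{-15}(n).
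\]
Apply Lemma \ref{RS} with $N=15$, $M=1$, $\chi_1=\chi_{-3}$ and $\chi_2=\chi_5$, for which $g(n)=-\chi_5(n)1_{3\mid n}/\sqrt5$. The index of $\pm\Gamma$ in $\Gamma^0(15)$ is $4$. By \eqref{L5}, the above value of $\Psi$ has modulus
\[
4\cdot45\sqrt5\cdot\tfrac{15}2\,L(E_{45},3)\,L(f\otimes\chi_5,1)=675\,H\,L(E_{45},3).
\]
Now \eqref{Kk} and \eqref{kJ} give
\[
|J|=\frac56\cdot\frac1{60\pi^2}\cdot\frac9{16}\cdot675\,H\,L(E_{45},3)=\frac{675}{128\pi^2}\,H\,L(E_{45},3).
\]
Together with \eqref{m45b}, this proves the first formula of \eqref{signs}.

\subsection{Conductor 72}

\emph{a) The Mahler measure as a period.} Put $T=t+1$ and $\kappa=1-3/T=(x-1)^2/(x^2+x+1)$. Since $\m(x^2+x+1)=0$, the number $m_{72}$ is the mean of $\m(|\kappa|+y+z)$ over $0\le\theta\le\pi$. The sides $|\kappa|,1,1$ form a triangle exactly when $0<\theta<\pi/2$. Let $C$ be the smooth projective model of the curve
\begin{equation}\label{C72}
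x+1/x=T-1,\qquad v+1/v=1-3/T .
\end{equation}
Put $y_1=-v^2$. On the arc $0\le\theta\le\pi/2$ we choose $v$ so that $\arg y_1$ runs from $0$ to $\pi$. Then $\arg y_1$ is the angle opposite to $|\kappa|$. The functions
\[
D_0=D(y_1),\qquad D_1=\tfrac13D(x^3)-3D(x)
\]
satisfy $dD_0=\eta(y_1,\kappa)$ and $dD_1=\eta(\kappa,x)$. The images of the arc under $x\mapsto x^{\pm1}$ and $v\mapsto v^{\pm1}$ form the loop $\gamma=\{|x|=|v|=1\}$. As before, \eqref{CM} and integration by parts give
\[
\pi^2m_{72}=\frac14\int_\gamma(D_0\,d\arg x-D_1\,d\arg y_1).
\]

We again map a half of the $T$-plane onto a rectangle, and give $T=3,1,-1,-3$ the coordinates $(0,0),(2,0),(2,2),(0,2)$. The half-turns about $(0,0)$ and $(2,2)$ invert $x$, and those about the other two corners invert $v$. So the lattice of $C$ is spanned by $(4,4)$ and $(4,-4)$, and $H$ is the length of $(0,4)$. By the symmetry $T\mapsto-T$, the points $T=\infty$ and $T=0$ are $(0,1)$ and $(2,1)$.

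Both $\arg x$ and $\arg y_1$ increase along the bottom side. Hence $\log|x|$ and $\log|y_1|$ have the same sign inside the rectangle. So $\ord_{(0,1)}x=\pm1$ and $\ord_{(2,1)}y_1=\pm2$, with the same sign. Following the two vertical sides, we find $y_1=e^{-i\pi/3}$ at $(0,1)$ and $x=e^{2i\pi/3}$ at $(2,1)$. The numbers $r_p$ at these two points are therefore $\mp d_3$ and $\pm4d_3$. The function $p\mapsto r_p$ is odd and is invariant under translation by $(4,0)$. Thus
\[
\sum_pr_p\Big\{\frac{\Im p}H\Big\}=\pm6d_3\Big(\frac14-\frac34\Big).
\]
Lemma \ref{period} gives
\begin{equation}\label{m72}
m_{72}=\pm\frac2{\pi^2H}\,|k(\kappa;x,v)|\pm\frac{3d_3}{2\pi}.
\end{equation}

\medskip
\emph{b) The curve $X_1(2,12)$.} Let $r=(0,\frac14)$, $h=(\frac12,0)$ and $r'=r+h$. Let $\Gamma$ be the stabilizer of $P$, $r$ and $h$. Then $X_\Gamma=X_1(2,12)$ has genus $1$. The group $\pm\Gamma$ has index $2$ in $\Gamma^0(6)\cap\Gamma_0(4)$, which is conjugate to $\Gamma_0(24)$. Let $f$ be the newform of level $24$. We take $F(\tau)=f(\tau/6)$ and $\omega=\frac{2\pi i}6F\,d\tau$.

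Let $\sigma$ and $\sigma'$ be elements of $\mathrm{SL}_2(\Zbb)$ that are trivial modulo $3$, and are congruent to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ modulo $4$. Then $\sigma$ fixes $r$ and sends $r'$ to $-r'$, while $\sigma'$ fixes $h$ and exchanges $r$ with $r'$. Both act on $\omega$ by $-1$, since $X_0(12)$ has genus $0$. Let $\delta$ be congruent to $-1$ modulo $3$ and to $1$ modulo $4$.

The quotient of $X_\Gamma$ by $\langle\sigma,\delta\rangle$ is the modular curve of $\Gamma^0(3)\cap\Gamma_0(4)$, which has genus $0$. We call its cusps $\alpha_i$ if $\phi(P)\ne0$, and $\beta_i$ if $\phi(P)=0$. The index $i$ is $0$, $1$ or $2$ according as $\phi(r)$ is $\pm\frac14$, $0$ or $\frac12$. The cusps of $X_\Gamma$ above $\beta_i$ have width $n=4,2,2$ respectively, and those above $\alpha_i$ have width $3n$. The fixed points of $\sigma$ lie above $\alpha_1,\beta_1$, and those of $\sigma\delta$ lie above $\alpha_2,\beta_2$.

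Let $T$ be the coordinate on the quotient with values $\infty,0,3$ at $\alpha_0,\beta_0,\beta_1$, and put $T_1=T(\alpha_1)$. The involution $\sigma'$ acts by $T\mapsto-T$ and exchanges the indices $1$ and $2$. The cusps of $X_0(4)$ pull back to the divisors $3\alpha_i+\beta_i$. Hence
\[
\frac{(T-T_1)^3(T-3)}{(T+T_1)^3(T+3)}-1
\]
has a triple zero at $T=\infty$, which forces $T_1=-1$. So $X_\Gamma/\sigma\delta$ is branched over $T=3,-1$, and $X_\Gamma/\sigma$ is branched over $T=1,-3$. This identifies $X_\Gamma$ with the curve \eqref{C72}.

By \eqref{order}, $\bx_r$ has order $\pm1$ above $\beta_0$ and order $0$ elsewhere. It is fixed by $\sigma$ and is odd under $\delta$, so $\bx_r=\pm\log|v|$. In the same way $\bv_{r'}=\pm\log|x|$. For $s\ne0$ in $\langle r,h\rangle$, the orders of $X_s^+$ above $\alpha_i$ and $\beta_i$ are $\frac n2B(\phi(s))$ and $-\frac n2B(\phi(s))$. Those of $O_s$ are $\frac n2B(\phi(s))$ and $\frac{3n}2B(\phi(s))$.

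Let $Y$ be as in Corollary \ref{cor}(b), with $u=r$. Its $\sigma$-invariant part is
\[
X^+_{r'}-X_{2r}+O_r-\tfrac12(O_h+O_{h+2r}).
\]
This has order $-\frac12$ above $\beta_0$, order $1$ above $\beta_1$, and order $0$ elsewhere. So it equals $\frac12\log|\kappa|$ up to a constant. Only this part of $Y$ contributes to $k(Y;\bx_r,\bv_{r'})$. By \eqref{Kk},
\begin{equation}\label{kY}
|k(\kappa;x,v)|=\frac1{12\pi^2}\,|K(Y;\bx_r,\bv_{r'})| .
\end{equation}

The imaginary axis in $\mathfrak H$ joins $\beta_0$ to $\alpha_1$. On it, $T$ is real and locally injective, and takes no cuspidal value. So $T$ maps it bijectively onto the interval $(-1,0)$, which is the segment from $(2,1)$ to $(2,2)$. Therefore
\begin{equation}\label{H72}
H=4L(f,1).
\end{equation}

\medskip
\emph{c) Evaluation.} A term of \eqref{a} or \eqref{b} vanishes if its integrand is fixed by $\sigma$ or by $\sigma'$. Thus \eqref{a} with $w=r$, and \eqref{b} with $u=r$, reduce to
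\[
K(\bx_r;X_h,\bv_r)=6\psi(h,r),\qquad K(Y;\bx_r,\bv_{r'})=K(\bx_{r'};O_h,\bv_{r'})+K(\bv_r;\bx_r,V_h).
\]
Applying $\sigma'$ gives $K(\bx_{r'};O_h,\bv_{r'})=-K(\bx_r;O_h,\bv_r)$. The map $w_3$ is an involution of $X_\Gamma$, and it fixes $\omega$ because $a_3(f)=-1$. So \eqref{w3} gives $K(\bv_r;\bx_r,V_h)=K(\bx_r;O_h-X_h,\bv_r)$. Hence
\[
K(Y;\bx_r,\bv_{r'})=-6\psi(h,r).
\]

The odd parts of the functions $\lambda\mapsto e_\lambda(\bx_h)$ and $\lambda\mapsto e_\lambda(\bv_r)$ are
\[
\pm3\sqrt{-3}\,\chi_{-3}(m)(-1)^n1_{3\mid n}\qquad\text{and}\qquad\pm\sqrt{-3}\,\chi_{-3}(n)\cos\frac{\pi m}2 .
\]
We may replace $\cos\frac{\pi m}2$ by $2\cdot1_{4\mid m}1_{2\nmid n}$, since the difference gives an integrand fixed by $\sigma'$. We may then replace $(-1)^n$ by $2\cdot1_{2\mid n}$, since the difference gives an integrand fixed by $\sigma$. Apply Lemma \ref{RS} with $N=6$, $M=4$, $\chi_1=\chi_{-3}$ and $\chi_2=1$, for which $g(n)=1_{6\mid n}$. Taking the index $2$ into account, we obtain
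\[
|\psi(h,r)|=2\cdot36\cdot3\,L(E_{72},3)\,L(f,1).
\]
By \eqref{kY} and \eqref{H72}, it follows that $|k(\kappa;x,v)|=27\,H\,L(E_{72},3)/\pi^2$. Together with \eqref{m72}, this proves the second formula of \eqref{signs}.

\subsection{Proof of Theorem \ref{main}}
Write either formula of \eqref{signs} as $\pm A\pm B$, where $A>0$ is the elliptic term and $B>0$ is the Dirichlet term. The bound $|a_n|\le n$ gives $|L(E,3)-1|\le\pi^2/6-1<0.645$. Moreover
\[
\frac{675}{16\pi^4}=0.4330\ldots,\qquad\frac{54}{\pi^4}=0.5543\ldots,\qquad\frac{d_3}\pi=0.3230\ldots
\]
So $|A-B|<0.43$ in both cases.

Now view either polynomial as a linear form in $1,y,z$. For $|x|=1$, its largest coefficient has modulus at least $1$, and it has modulus at least $2$ on two thirds of the circle. Hence both Mahler measures are at least $\frac23\log2>0.46$. All the signs in \eqref{signs} are therefore $+$.

Both curves have root number $1$, so the functional equation gives $L'(E_N,-1)=-N^2L(E_N,3)/8\pi^4$. We have
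\[
\frac{675}{16}=\frac16\cdot\frac{45^2}8,\qquad54=\frac1{12}\cdot\frac{72^2}8,\qquad\frac{d_3}\pi=L'(\chi_{-3},-1).
\]
This proves \eqref{id45} and \eqref{id72}.\qed

\end{document}
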